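\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{mtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\interior}{int}
\def\bZ{\mathbb{Z}}
\def\bR{\mathbb{R}}
\def\bS{\mathbb{S}}
\def\cA{\mathcal{A}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}

\begin{document}

\title[Ergodic approximation by contracting loops]{Nonhyperbolic step skew-products:\\ Ergodic approximation by contracting loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider step skew-products with $C^1$ circle fiber maps which satisfy the covering and accessibility axioms of D\'iaz, Gelfert, and Rams. We give a short proof of their theorem that every ergodic measure with zero fiber exponent is approximated, weak$\ast$ and in entropy, both by fiber expanding and by fiber contracting hyperbolic sets.

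Each typical orbit piece is completed to a word which contracts one fixed interval into itself. Such words of equal length generate a full shift, whose entropy is known exactly. Besides the axioms, only textbook ergodic theory is used.
\end{abstract}

\maketitle
\tableofcontents

\begin{flushright}
\emph{shrink the interval}\\
\emph{let it follow the orbit}\\
\emph{and then bring it home}
\end{flushright}

\section{Introduction}

The purpose of this note is to give an elementary proof of the main result of D\'iaz, Gelfert, and Rams in~\cite{DiaGelRam:17}. For a class of robustly transitive skew-products, it says that ergodic measures with a zero Lyapunov exponent are approximated by hyperbolic sets. It is the nonhyperbolic counterpart of the horseshoe theorem which goes back to Katok~\cite{Kat:80}.

The original proof extracts from the measure a so-called skeleton and builds a multi-variable-time horseshoe around it. Versions for partially hyperbolic diffeomorphisms were obtained later by D\'iaz, Gelfert, and Santiago~\cite{DiaGelSan:20}, using skeletons, blender-horseshoes, and fake foliations, and by Yang and Zhang~\cite{YanZha:20} and Zhang~\cite{Zha:24}, using the Liao--Gan shadowing lemma.%
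\footnote{Part of the work in these papers is due to their more general setting, in which they also obtain locally maximal sets. We do not reprove their results, nor the quantitative perturbation result \cite[Theorem 5]{DiaGelRam:17}.}
Approximation by periodic orbits in that context is due to Bonatti and Zhang~\cite{BonZha:19}.

Let us describe the setting. Let $\sigma$ be the shift on $\Sigma_k=\{0,\ldots,k-1\}^\bZ$, $k\ge2$, and let $f_0,\ldots,f_{k-1}$ be $C^1$ diffeomorphisms of $\bS^1=\bR/\bZ$. They define the step skew-product
\begin{equation}\label{eq:sp}
	F\colon\Sigma_k\times\bS^1\to\Sigma_k\times\bS^1,\quad
	F(\xi,x)=\big(\sigma(\xi),f_{\xi_0}(x)\big).
\end{equation}
The hypotheses, stated precisely in Section~\ref{ssec:axioms}, refer to a closed interval $J\subset\bS^1$:
\begin{description}
\item[CEC$\pm$] a small interval $H$ which meets $J$ can be expanded over $J$, by forward and by backward iterates, in time $O(\lvert\log\lvert H\rvert\rvert)$;
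\item[Acc$\pm$] every point can be reached from $J$ and can be sent to $J$.
\end{description}
We write $\cM$ for the space of $F$-invariant probability measures, $\cM_{\rm erg}$ for the ergodic ones, and $\cM(\Gamma)$ for those supported on a compact invariant set $\Gamma$. The entropy of $\mu\in\cM$ is denoted by $h(\mu)$, and its \emph{fiber exponent} is
\[
	\chi(\mu)\eqdef\int\log\,\lvert f_{\xi_0}'(x)\rvert\,d\mu(\xi,x).
\]

\begin{mtheorem}[{\cite[Theorem 1]{DiaGelRam:17}}]\label{the:main}
Let $F$ as in~\eqref{eq:sp} be transitive and satisfy Axioms CEC$\pm$ and Acc$\pm$. Let $\mu\in\cM_{\rm erg}$ satisfy $\chi(\mu)=0$, and let $\delta,\gamma>0$.

Then there are compact invariant transitive hyperbolic sets $\Gamma^+$ and $\Gamma^-$, with uniform central expansion and contraction, respectively, such that
\[
	\lvert h_{\rm top}(F,\Gamma^\pm)-h(\mu)\rvert\le\gamma
\]
and all measures in $\cM(\Gamma^\pm)$ are weak$\ast$ $\delta$-close to $\mu$. In particular, there are $\nu^\pm\in\cM_{\rm erg}$ with
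\[
	-\delta<\chi(\nu^-)<0<\chi(\nu^+)<\delta
	\quad\text{ and }\quad
	\lvert h(\nu^\pm)-h(\mu)\rvert\le\gamma.
\]
When $h(\mu)=0$, both sets are hyperbolic periodic orbits.
\end{mtheorem}

We obtain it by applying the following one-sided statement to $F$ and to $F^{-1}$.

\begin{mtheorem}\label{the:half}
Let $F$ as in~\eqref{eq:sp} satisfy Axioms CEC$-(J)$ and Acc$\pm(J)$. Let $\mu\in\cM_{\rm erg}$ satisfy $\chi(\mu)\le0$, let $\cU\subset\cM$ be a weak$\ast$ neighborhood of $\mu$, and let $\gamma>0$.

Then there is a compact invariant transitive hyperbolic set $\Gamma$ with uniform central contraction such that
\[
	\cM(\Gamma)\subset\cU
	\quad\text{ and }\quad
	h(\mu)-\gamma<h_{\rm top}(F,\Gamma)\le h(\mu).
\]
When $h(\mu)=0$, this set is a periodic orbit.
\end{mtheorem}

Here is the idea. Fix an interval $I$ slightly larger than $J$. Take a typical orbit piece of length $n$, with itinerary $w$ and initial fiber point $x$. Read backwards, the covering axiom provides a word $u$ of length $O(\varepsilon n)$ which shrinks $I$ by a factor $e^{-3\varepsilon n}$ and puts it next to $x$. Along $w$ this interval grows at most by a factor $e^{2\varepsilon n}$, so a word $v$ of bounded length brings it back into $I$. Thus $uwv$ contracts $I$ into itself; we call such a word a \emph{loop}. Loops can be concatenated freely. There are about $e^{nh(\mu)}$ itineraries $w$ and only $O(n^2)$ possibilities for the lengths of $u$ and $v$, so we get enough loops of one and the same length.

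Two choices account for the simplification. First, in~\cite{DiaGelRam:17} the covering axiom is applied to the image of a small interval under the orbit piece, so sizes and derivatives have to be controlled from both sides. Here it is applied to an interval of prescribed size, and along the orbit piece one upper bound suffices. Second, in~\cite{DiaGelRam:17} each orbit piece has its own rectangle, and transition times depend on pairs of rectangles. Here all words start and end in the same interval and have the same length. As a result we need no skeletons, no Brin--Katok or return time estimates, and no multi-variable-time horseshoes (compare \cite[Sections 3--6]{DiaGelRam:17}), and we invoke no shadowing lemma. Zero entropy is simply the case of a single loop.

Several ingredients are borrowed. The plan of following typical orbits with exponentially small intervals, at the price of $O(\varepsilon n)$ extra iterates, is from~\cite{DiaGelRam:17}. Our Proposition~\ref{pro:closing} plays the role of the closing result in \cite[Section 3]{YanZha:20}, and the induction in its proof is one half of the usual $C^1$ distortion argument, see \cite[Section 3.2]{DiaGelRam:17}. Counting typical orbit pieces and selecting a common return time go back to~\cite{Kat:80}; a common time is also used in~\cite{DiaGelSan:20,YanZha:20}. The coding of a family of contractions is classical~\cite{Hut:81}. For the present class of maps it is used in~\cite{DiaGelRam:22}, starting from measures with negative exponent, whose orbit pieces contract by themselves. Our contribution is the arrangement that turns these ingredients into a short proof for zero exponent.

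The note is organized as follows. Section~\ref{sec:setting} contains the notation and the axioms. Section~\ref{sec:tools} contains two lemmas which hold for any map~\eqref{eq:sp}. The loops are constructed in Section~\ref{sec:loops}, and the theorems are proved in Section~\ref{sec:proofs}.

\section{Nonhyperbolic setting}\label{sec:setting}

\subsection{Standing notation}

For a word $w=w_0\ldots w_{n-1}$ of length $\lvert w\rvert=n\ge0$ let
\[
	f_w\eqdef f_{w_{n-1}}\circ\cdots\circ f_{w_0},
	\quad
	[w]\eqdef\{\xi\in\Sigma_k\colon\xi_0\ldots\xi_{n-1}=w\}.
\]
Thus $f_{uw}=f_w\circ f_u$. For $\xi\in\Sigma_k$ let $f_\xi^n\eqdef f_{\xi_0\ldots\xi_{n-1}}$. We fix $L>0$ such that $e^{-L}\le\lvert f_i'\rvert\le e^L$ for all $i$, and write $B(x,r)$ for closed balls in $\bS^1$.

A compact invariant set $\Gamma$ is \emph{hyperbolic with uniform central contraction} if there are $c>0$ and $\lambda\in(0,1)$ such that $\lvert(f_\xi^j)'(x)\rvert\le c\lambda^j$ for all $(\xi,x)\in\Gamma$ and $j\ge0$. Then $\chi<0$ on $\cM(\Gamma)$. For \emph{uniform central expansion} we require $\lvert(f_\xi^j)'(x)\rvert\ge c^{-1}\lambda^{-j}$, and then $\chi>0$ on $\cM(\Gamma)$.

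On $\Sigma_k\times\bS^1$ we use the metric
\[
	d\big((\xi,x),(\eta,y)\big)\eqdef
	\max\big\{2^{-\inf\{\lvert i\rvert\colon\xi_i\ne\eta_i\}},\lvert x-y\rvert\big\}\le1.
\]
The weak$\ast$ topology on the Borel probability measures is induced by the metric
\[
	D(\nu,\nu')\eqdef\sup\Big\{\int\psi\,d\nu-\int\psi\,d\nu'\colon\psi\text{ is $1$-Lipschitz}\Big\}\le1,
\]
which is convex in each variable. The \emph{empirical measures} of a point $X$ are
\[
	E_n(X)\eqdef\frac1n\sum_{j=0}^{n-1}\delta_{F^j(X)}.
\]

Apart from the elementary properties of entropy, we use the following textbook facts, see~\cite{Pet:83,Wal:82}. Here $\mu\in\cM_{\rm erg}$, partitions are finite and Borel, and $\cP^n\eqdef\bigvee_{j=0}^{n-1}F^{-j}\cP$.
\begin{itemize}
\item (Birkhoff) $E_n(X)\to\mu$ for $\mu$-almost every $X$.
\item (Shannon--McMillan--Breiman) $-\frac1n\log\mu(\cP^n(X))\to h(\mu,\cP)$ for $\mu$-almost every $X$.
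\item $h(\mu,\cP)\to h(\mu)$ as the diameter of $\cP$ tends to $0$.
\item If $\Gamma$ is compact and invariant, then $\cM(\Gamma)$ is the closed convex hull of its ergodic elements, and $h_{\rm top}(F,\Gamma)$ is the supremum of their entropies.
\end{itemize}

\subsection{Axioms}\label{ssec:axioms}

The following conditions on a nontrivial closed interval $J\subset\bS^1$ are those of \cite[Section 2.2]{DiaGelRam:17}.

\medskip\noindent\textbf{Axiom CEC$+(J)$.}
There are $K_1,\ldots,K_5>0$ with the following property. For each interval $H$ which meets $J$ and has length $\lvert H\rvert<K_1$ there is a nonempty word $\eta$, with $\lvert\eta\rvert\le K_2\lvert\log\lvert H\rvert\rvert+K_3$, such that $f_\eta(H)$ contains the $K_4$-neighborhood of $J$ and $\lvert f_\eta'\rvert\ge e^{K_5\lvert\eta\rvert}$ on $H$.

\medskip\noindent\textbf{Axiom Acc$+(J)$.}
The sets $f_w(\interior J)$, with $w$ ranging over all words, cover $\bS^1$.

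\medskip\noindent\textbf{Axioms CEC$-(J)$ and Acc$-(J)$.}
The maps $f_0^{-1},\ldots,f_{k-1}^{-1}$ satisfy CEC$+(J)$ and Acc$+(J)$, respectively.

\medskip
The map $F$ satisfies \emph{Axioms CEC$\pm$ and Acc$\pm$} if all four hold for some $J$.

Let us put the hypotheses of Theorem~\ref{the:half} in the form in which we use them. Let $K_1,\ldots,K_5$ be the constants of CEC$-(J)$, and let $I$ be the closed $K_4/2$-neighborhood of $J$. Inverting the map given by this axiom, we get:
\begin{itemize}
\item[(C)] for each interval $H$ which meets $J$ and has length $\lvert H\rvert<K_1$ there is a word $b$ with
\[
	\lvert b\rvert\le K_2\lvert\log\lvert H\rvert\rvert+K_3,\quad
	f_b(I)\subset H,\quad
	\lvert f_b'\rvert\le e^{-K_5\lvert b\rvert}\text{ on }I.
\]
\end{itemize}
In particular, $I$ is not the whole circle. By Acc$\pm(J)$ and compactness, there is $m\ge1$ such that:
\begin{itemize}
\item[(A)] for each $x\in\bS^1$ there are words $a,v$ of length at most $m$ with $x\in f_a(J)$ and $f_v(x)\in J$.
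\end{itemize}

\section{Some general tools}\label{sec:tools}

The axioms play no role in this section, and $I$ may be any closed interval other than $\bS^1$.

\subsection{Counting itineraries}

The fibers carry no entropy, so a set of large measure must display many itineraries.

\begin{lemma}\label{lem:count}
Let $\mu\in\cM_{\rm erg}$ and $\varepsilon>0$. For all large $n$, every Borel set $G$ with $\mu(G)\ge1/2$ meets $[w]\times\bS^1$ for at least $e^{n(h(\mu)-\varepsilon)}$ words $w$ of length $n$.
\end{lemma}

\begin{proof}
Cut $\bS^1$ into $q$ equal half-open intervals $Q$, and let $\cP_q$ be the partition into the sets $[i]\times Q$. Given a word $w$ of length $n$, the preimages of the $q$ endpoints under the maps $f_{w_0\ldots w_{j-1}}$, $0\le j<n$, divide $\bS^1$ into at most $nq$ points and $nq$ open intervals. The product of $[w]$ with any of these pieces lies in one atom of $\cP_q^n$. Hence $[w]\times\bS^1$ consists of at most $2nq$ atoms. In particular, $h(\mu,\cP_q)\le\log k$.

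The partitions $\bigvee_{\lvert j\rvert\le q}F^{-j}\cP_q$ have entropy $h(\mu,\cP_q)$ with respect to $F$, and their diameters tend to $0$. So we can fix $q$ with $h(\mu,\cP_q)>h(\mu)-\varepsilon/2$. By the Shannon--McMillan--Breiman theorem, for large $n$ the atoms of $\cP_q^n$ of measure at most $e^{-n(h(\mu)-\varepsilon/2)}$ have total measure at least $3/4$. Thus $G$ meets at least $\frac14e^{n(h(\mu)-\varepsilon/2)}$ atoms, and so at least $\frac1{8nq}e^{n(h(\mu)-\varepsilon/2)}$ of the sets $[w]\times\bS^1$. This proves the lemma, since $8nq\le e^{n\varepsilon/2}$ for large $n$.
\end{proof}

\subsection{Horseshoes generated by loops}

A word $z$ is a \emph{loop} if
\[
	f_z(I)\subset I
	\quad\text{ and }\quad
	\lvert f_z'\rvert\le1/2\text{ on }I.
\]

\begin{lemma}\label{lem:horseshoe}
Let $\cA$ be a set of $M\ge1$ loops of the same length $N$, and let $R\eqdef\bigcup_{z\in\cA}[z]\times I$. Then there is a compact invariant transitive hyperbolic set $\Gamma$ with uniform central contraction such that
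\begin{itemize}
\item[(1)] $h_{\rm top}(F,\Gamma)=\frac1N\log M$, and $\Gamma$ is a periodic orbit if $M=1$;
\item[(2)] $\cM(\Gamma)$ lies in the closed convex hull of $\{E_N(Y)\colon Y\in R\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the compact sets
\[
	\Lambda\eqdef\bigcap_{j\in\bZ}F^{jN}(R)
	\quad\text{ and }\quad
	\Gamma\eqdef\bigcup_{j=0}^{N-1}F^j(\Lambda).
\]
A point $(\xi,x)$ is in $\Lambda$ if and only if $\xi$ is a concatenation $\ldots z_{-1}.z_0z_1\ldots$ of words in $\cA$ and
\[
	x\in\bigcap_{j\ge1}f_{z_{-j}\ldots z_{-1}}(I).
\]
These compact intervals are nested and have length at most $2^{-j}$, so they determine exactly one point $x$. Hence the continuous map $(\xi,x)\mapsto(z_j)_j$ is a bijection, and it conjugates $F^N|_\Lambda$ to the full shift on $M$ symbols. It follows that $\Gamma$ is invariant and transitive, and is a periodic orbit if $M=1$. As $\Gamma$ is a finite union of copies of $\Lambda$ invariant under $F^N$, we have $Nh_{\rm top}(F,\Gamma)=h_{\rm top}(F^N,\Gamma)=\log M$.

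An orbit piece of length $j$ in $\Gamma$ consists of at least $j/N-2$ complete loops, each starting in $I$, and fewer than $2N$ other steps. So its fiber derivative is at most $e^{2LN}2^{2-j/N}$ in absolute value, which is uniform central contraction.

It suffices to check (2) for an ergodic $\nu\in\cM(\Gamma)$. Since $\nu(\Lambda)\ge1/N$, there is $Y\in\Lambda$ with $E_{jN}(Y)\to\nu$. Finally, $E_{jN}(Y)$ is the average of the measures $E_N(F^{iN}(Y))$, $0\le i<j$, and $F^{iN}(Y)\in R$.
\end{proof}

\section{Loops in our setting}\label{sec:loops}

In this section we assume (C) and (A), with $I$ as in Section~\ref{ssec:axioms}. Enlarging $L$ if necessary, we suppose that $L\ge K_5$. Let
\[
	C_0\eqdef1+K_2L/K_5
	\quad\text{ and }\quad
	C\eqdef3C_0+1.
\]

\subsection{Shrinking the interval towards a point}

\begin{lemma}\label{lem:shrink}
There is $t_0$ such that for every $t\ge t_0$ and $x\in\bS^1$ there is a word $u$ with
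\[
	\lvert u\rvert\le C_0t,\quad
	f_u(I)\subset B(x,e^{-t}),\quad
	\lvert f_u'\rvert\le e^{-t}\text{ on }I.
\]
\end{lemma}

\begin{proof}
By (A), $x=f_a(y)$ with $y\in J$ and $\lvert a\rvert\le m$. Let $s\eqdef(t+Lm)L/K_5\ge t+Lm$. For large $t$ we can apply (C) to the interval $H$ of length $e^{-s}\lvert I\rvert$ centered at $y$. The resulting word $b$ satisfies $e^{-L\lvert b\rvert}\lvert I\rvert\le\lvert f_b(I)\rvert\le\lvert H\rvert$, and so $\lvert b\rvert\ge s/L$. Therefore
\[
	f_b(I)\subset B(y,e^{-t-Lm})
	\quad\text{ and }\quad
	\lvert f_b'\rvert\le e^{-K_5s/L}=e^{-t-Lm}\text{ on }I.
\]
As $\lvert f_a'\rvert\le e^{Lm}$, the word $u\eqdef ba$ has the last two properties. Its length is at most $K_2(s+\lvert\log\lvert I\rvert\rvert)+K_3+m$, which is less than $C_0t$ for large $t$.
\end{proof}

\subsection{Closing orbit pieces}

\begin{proposition}\label{pro:closing}
For every $\varepsilon>0$ the following holds for all large $n$. Suppose that $X=(\xi,x)$ satisfies
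\begin{equation}\label{eq:slow}
	\lvert(f_\xi^j)'(x)\rvert\le e^{\varepsilon n}
	\quad\text{ for }j=0,\ldots,n,
\end{equation}
and let $w=\xi_0\ldots\xi_{n-1}$.

Then there are words $u,v$ with $\lvert u\rvert+\lvert v\rvert\le C\varepsilon n$ such that $z=uwv$ is a loop and
\begin{equation}\label{eq:close}
	D\big(E_{\lvert z\rvert}(Y),E_n(X)\big)\le(C+1)\varepsilon
	\quad\text{ for every }Y\in[z]\times I.
\end{equation}
\end{proposition}

\begin{proof}
Choose $\rho>0$ such that the values of each $\log\,\lvert f_i'\rvert$ at points within distance $\rho$ differ by at most $\varepsilon$. Let $n$ be so large that
\[
	\varepsilon n\ge\max\{t_0,m\},\quad
	e^{Lm-\varepsilon n}\le\min\{\rho,1/2,K_4/2\},\quad
	e^{-\varepsilon n}+2/n\le\varepsilon.
\]
Let $u$ be given by Lemma~\ref{lem:shrink} for the point $x$ and $t=3\varepsilon n$. Thus
\[
	f_u(I)\subset B\eqdef B(x,e^{-3\varepsilon n})
	\quad\text{ and }\quad
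	\lvert f_u'\rvert\le e^{-3\varepsilon n}\text{ on }I.
\]
By (A), choose $v$ with $\lvert v\rvert\le m$ and $f_v(f_w(x))\in J$. Then $\lvert u\rvert+\lvert v\rvert\le C\varepsilon n$.

We claim that for every $y\in B$ and $j=0,\ldots,n$
\begin{equation}\label{eq:follow}
	\lvert(f_\xi^j)'(y)\rvert\le e^{2\varepsilon n}
	\quad\text{ and }\quad
	\lvert f_\xi^j(y)-f_\xi^j(x)\rvert\le e^{-\varepsilon n}.
\end{equation}
Indeed, suppose that this holds for all indices less than $j$. Since $e^{-\varepsilon n}\le\rho$, the chain rule and~\eqref{eq:slow} give $\lvert(f_\xi^j)'(y)\rvert\le e^{\varepsilon j}\lvert(f_\xi^j)'(x)\rvert\le e^{2\varepsilon n}$ for all $y\in B$. The mean value theorem then gives the second inequality.

By~\eqref{eq:follow} for $j=n$, the set $f_z(I)$ lies within distance $e^{Lm-\varepsilon n}\le K_4/2$ of the point $f_v(f_w(x))\in J$. So it is contained in $I$. Moreover, on $I$ we have
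\[
	\lvert f_z'\rvert\le e^{-3\varepsilon n}\cdot e^{2\varepsilon n}\cdot e^{Lm}\le1/2.
\]
Hence $z$ is a loop.

Now let $Y\in[z]\times I$. Then $Y'\eqdef F^{\lvert u\rvert}(Y)\in[w]\times B$, and so by~\eqref{eq:follow}
\[
	d\big(F^j(Y'),F^j(X)\big)\le e^{-\varepsilon n}+2^{-(j+1)}+2^{-(n-j)}
	\quad\text{ for }0\le j<n.
\]
Averaging over $j$ gives $D(E_n(Y'),E_n(X))\le e^{-\varepsilon n}+2/n\le\varepsilon$. The measure $E_{\lvert z\rvert}(Y)$ is a convex combination of $E_n(Y')$ and another probability measure, the latter having weight $(\lvert u\rvert+\lvert v\rvert)/\lvert z\rvert\le C\varepsilon$. Hence $D(E_{\lvert z\rvert}(Y),E_n(Y'))\le C\varepsilon$, which proves~\eqref{eq:close}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{the:half}}

Let $h=h(\mu)$ and $\varepsilon>0$. Let $G_n$ be the closed set of points $X$ which satisfy~\eqref{eq:slow} and $D(E_n(X),\mu)\le\varepsilon$. For $\mu$-almost every $X=(\xi,x)$ we have $E_j(X)\to\mu$, and hence $\frac1j\log\,\lvert(f_\xi^j)'(x)\rvert\to\chi(\mu)\le0$. So there is a constant $K(X)$ with
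\[
	\log\,\lvert(f_\xi^j)'(x)\rvert\le K(X)+\varepsilon j/2
	\quad\text{ for all }j\ge0,
\]
and $X\in G_n$ for all large $n$. Therefore $\mu(G_n)\to1$.

Let $n$ be large. By Lemma~\ref{lem:count}, for at least $e^{n(h-\varepsilon)}$ words $w$ of length $n$ we can pick a point in $G_n\cap([w]\times\bS^1)$. Proposition~\ref{pro:closing}, applied to this point, provides a loop $u_wwv_w$. The pair $(\lvert u_w\rvert,\lvert v_w\rvert)$ takes at most $(C\varepsilon n+1)^2\le e^{\varepsilon n}$ values. So we can select exactly
\[
	M\eqdef\big\lceil e^{n(h-2\varepsilon)}\big\rceil
\]
words $w$ which share this pair. Their loops have a common length $N\in[n,(1+C\varepsilon)n]$. They are distinct, because they contain different words $w$ at the same position. Let $\Gamma$ be the set which Lemma~\ref{lem:horseshoe} associates to them.

If $h\le2\varepsilon$ then $M=1$; in particular, $\Gamma$ is a periodic orbit if $h=0$. Otherwise $M\le2e^{n(h-2\varepsilon)}$. In both cases $1\le M\le e^{nh}$ for large $n$, and Lemma~\ref{lem:horseshoe}~(1) gives
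\[
	\frac{h-2\varepsilon}{1+C\varepsilon}\le h_{\rm top}(F,\Gamma)\le h.
\]
By~\eqref{eq:close} and the definition of $G_n$, we have $D(E_N(Y),\mu)\le(C+2)\varepsilon$ for all $Y\in R$. Since closed $D$-balls are convex, Lemma~\ref{lem:horseshoe}~(2) gives
\[
	D(\nu,\mu)\le(C+2)\varepsilon
	\quad\text{ for every }\nu\in\cM(\Gamma).
\]
As $C$ does not depend on $\varepsilon$, it remains to take $\varepsilon$ small.
\qed

\subsection{Reversing time -- Proof of Theorem~\ref{the:main}}

Let $\cU$ be the set of all $\nu\in\cM$ which are $\delta$-close to $\mu$, in any given metric for the weak$\ast$ topology, and satisfy $\lvert\chi(\nu)\rvert<\delta$. It is a neighborhood of $\mu$, because $\chi$ is continuous and $\chi(\mu)=0$. Theorem~\ref{the:half} provides $\Gamma^-$.

The involution $\Theta(\xi,x)\eqdef((\xi_{-1-i})_{i\in\bZ},x)$ conjugates $F^{-1}$ to the step skew-product $F^\ast$ with fiber maps $f_i^{-1}$. Axioms CEC$+(J)$ and Acc$\pm(J)$ for $F$ are Axioms CEC$-(J)$ and Acc$\mp(J)$ for $F^\ast$. The measure $\Theta_\ast\mu$ is ergodic for $F^\ast$, with entropy $h(\mu)$ and exponent $-\chi(\mu)=0$. Apply Theorem~\ref{the:half} to $F^\ast$, $\Theta_\ast\mu$, and $\Theta_\ast\cU$, and let $\Gamma^+$ be the image of the resulting set under $\Theta$. Passing to the inverse map preserves invariant measures, entropy, transitivity, and periodic orbits, and turns central contraction into central expansion. So $\Gamma^+$ is as required.

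Finally, by the variational principle there are ergodic measures $\nu^\pm\in\cM(\Gamma^\pm)$ with $h(\mu)-\gamma<h(\nu^\pm)\le h(\mu)$. Their exponents have the asserted signs by hyperbolicity of $\Gamma^\pm$, and $\lvert\chi(\nu^\pm)\rvert<\delta$ since $\nu^\pm\in\cU$.
\qed

\end{document}
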